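\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\def\tr{\operatorname{tr}}
\def\T{\mathbb{T}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}

\begin{document}

\title{On Hybrid Pseudo-Potentials and Universality of the Spatial String Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spatial string tension is universal in pure $SU(N)$ lattice gauge theory, at any coupling and temperature. A generalized spatial Wilson loop built from a bounded number of paths of bounded excess length has exactly the tension of the ordinary loop. This was suggested by Andreev on the basis of gauge/string duality. We also show that the lowest hybrid pseudo-potential in each symmetry channel lies within one screening mass of the pseudo-potential. For $\Sigma_u^-$ this mass is the Debye mass.
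\end{abstract}
\maketitle

\section{Introduction}

Heating a pure $SU(N)$ gauge theory frees static quarks, but it does not make the theory perturbative at long distances. The magnetic sector stays strongly coupled. Its standard probe is a Wilson loop of size $R\times Y$ in a spatial plane, say the $xy$-plane. One may replace the two sides of length $R$ by a gauge-covariant operator $F$, such as a Wilson line with a field strength inserted. This gives a generalized spatial Wilson loop, with expectation value $W_F(R,Y)$ and energy
\begin{equation}\label{VF}
V_F(R)=-\lim_{Y\to\infty}\frac1Y\ln W_F(R,Y)\,.
\end{equation}
For the straight line we drop the label $F$. Then $V$ is the pseudo-potential, and its slope at large $R$ is the spatial string tension $\sigma_s$. The other $V_F$'s are hybrid pseudo-potentials.

The tension $\sigma_s$ has been measured on the lattice \cite{bali}, and it is proved to be positive at strong coupling \cite{os} and at high temperature \cite{borgs}. At zero temperature the hybrid potentials are known from simulations \cite{jkm,ww,cap} and from effective string theory \cite{lw}.

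At finite temperature the only calculation of a hybrid that we know of is Andreev's \cite{and}. He described the $\Sigma_u^-$ state by a classical string with a point-like defect \cite{and0} in a deformed AdS black hole. In two versions of this model, A and B, he found the slope $\sigma_s$ and a finite gap $\Delta_s$ above $V$. This led him to suggest that all generalized spatial Wilson loops share one string tension. Recent work \cite{and26} adds light quarks and multiquark systems, but stays within the model.

In the gauge theory itself, reflection positivity gives a linear upper bound on $V$ \cite{seiler}, its concavity \cite{bachas}, and inequalities between several definitions of the tension \cite{bs}. These results concern straight lines. They leave open the possibility that a hybrid operator is orthogonal to every state whose energy per unit length is near $\sigma_s$. Even the overlap of the straight line with the lowest state is usually an assumption.\footnote{See, for example, \cite{rqb}.}

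In this paper we settle these questions for the Wilson action in infinite volume. We assume no mass gap, no discrete spectrum and no uniqueness of the phase. The results are the following.
\begin{enumerate}
\item Every operator obeys $V_F(R)\ge V(R)$.
\item Let $F$ be a normalized combination of a bounded number of paths, each longer than $R$ by a bounded amount. Then
\begin{equation}\label{main}
\lim_{R,Y\to\infty}\frac{-\ln W_F(R,Y)}{RY}=\lim_{R\to\infty}\frac{V_F(R)}{R}=\sigma_s\,.
\end{equation}
This covers field insertions, kinks and staples, at arbitrary positions and with arbitrary quantum numbers.
\item The lowest level in each symmetry channel exceeds $V(R)$ by at most a screening mass, for every $R$.
\end{enumerate}

The paper has three further sections. In Sec.~II we set up the formalism, treat the pseudo-potential, and then turn to the hybrids and their gap. In Sec.~III we apply the results to $SU(3)$ and compare them with Models A and B. Sec.~IV lists what remains open.

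\section{Hybrid Pseudo-Potentials via Reflection Positivity}

\subsection{General formalism}

We use lattice units and coordinates $(x,y,z,t)$ on $\mathbb Z^3\times\mathbb Z_{N_t}$. The temperature is $T=1/N_t$, with $N_t\ge3$ or $N_t=\infty$. A plaquette has the weight
\begin{equation}
w_p=\exp\Bigl(\frac{\beta_p}{N}\operatorname{Re}\tr U_p\Bigr)\,,
\end{equation}
where $\beta_p$ takes one positive value on spatial plaquettes and one on temporal plaquettes. Let $\beta$ be the larger of the two. Brackets denote any limit point of the measures on periodic boxes $L^3\times N_t$, with even $L\to\infty$ (boxes $L^4$ if $N_t=\infty$). All constants may depend on $N$ and the couplings. Such a state has three standard properties.

(a) It is invariant under gauge transformations, translations, reflections, permutations of $x,y,z$, and charge conjugation.

(b) Given the links outside a finite set $B$, the links in $B$ have a density proportional to $\prod w_p$ with respect to Haar measure. The product runs over the plaquettes containing a link of $B$. We write $E_B$ for this conditional expectation. The density is at least $\delta^{|B|}$, with $\delta=e^{-12\beta}$.

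(c) It is reflection positive \cite{os,lus}. If $\theta$ is the reflection in a coordinate plane and $f$ lives on one side of it, then $\langle\overline{\theta f}\,f\rangle\ge0$. The plane may pass through sites. It may also pass midway between sites, provided the links crossing it are gauged to $1$. In the $t$-direction, a side means half of the circle.

We call $y$ the height, and the other directions horizontal. Set all $y$-links to $1$ by a gauge transformation that is trivial at $y=0$, and call the resulting horizontal links $\hat U_e$ axial variables. By gauge invariance their distribution does not depend on the choice of the plane $y=0$. So it is invariant under shifts in $y$, satisfies (b), and satisfies (c) for all functions and both kinds of $y$-planes. Passing to axial variables does not change the extent of an observable in $x$.

An operator $F$ is a matrix polynomial in the links of a slice of constant height. It transforms like a Wilson line from $(x,z,t)=(0,0,0)$ to $(R,0,0)$. Writing $F(Y)$ for its value at height $Y$ in axial variables, we have
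\begin{equation}\label{spec}
W_F(R,Y)=\frac1N\langle\tr F(Y)F(0)^\dagger\rangle=\int_0^1\lambda^Y d\mu_F(\lambda)\,,
\end{equation}
with $\mu_F\ge0$ by (c). For straight lines, $W(R,Y)=W(Y,R)\ge W(1,1)^{RY}>0$, and $V$ is concave with $V(0)=0$ \cite{seiler,bachas}.\footnote{Positivity of $W(1,1)$ also follows from Lemma 1 below. Apply it with $h=0$ to the entries of $\hat U_e^\dagger$ at height $1$. By \eqref{cs}, $1=\langle\tr \hat U_e\hat U_e^\dagger\rangle/N\le CW(1,1)^{1/2}+1/2$.} Hence
\begin{equation}\label{sigma}
\sigma_s=\lim_{R\to\infty}\frac{V(R)}{R}=\inf_{R\ge1}\frac{V(R)}R<\infty\,.
\end{equation}

We use reflection positivity in two directions. First, let $\theta$ be the reflection in $y=Y/2$. Suppose that the matrix functions $X$ and $Z$ depend on axial variables at heights $\ge Y/2$ and $\le Y/2$, respectively. Then
\begin{equation}\label{cs}
\frac1N\bigl|\langle\tr XZ^\dagger\rangle\bigr|\le\|X\|\,\|Z\|\,,\qquad
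\|X\|^2=\frac1N\langle\tr X(\theta X)^\dagger\rangle\,.
\end{equation}
In particular, $\|F(Y)\|^2=W_F(R,Y)$.

Second, reflection in $x=0$ turns the functions living in $x\ge0$ into a Hilbert space $\mathcal H$. Let $\tau$ be the unit shift in $x$. If $f$ lives in $0\le x\le r$, the map $g\mapsto f\,\tau^rg$ has norm at most $\sup|f|$, as one sees by iterating the Schwarz inequality. For $f=1$ and $r=1$ it is the transfer matrix $\T_0$.

A static pair at sites $v,w$ of the plane $x=0$ has the transfer matrix
\begin{equation}
\T_{vw}X=U_v\,(\tau X)\,U_w^\dagger\,.
\end{equation}
Here $U_v$ is the $x$-link leaving $v$, and $X$ is a matrix with entries in $\mathcal H$. The inner product includes $\tr/N$. Both $\T_0$ and $\T_{vw}$ are positive contractions by (c). Let $\lambda_Y$ be the supremum of $\|\T_{vw}\|$ over all pairs whose heights differ by $Y$.

Suppose that $f_0$, a pair of $x$-lines $\Gamma_1,\Gamma_1'$, then $f_1$, and so on, occupy consecutive slabs in $x$. Let the lines of the $j$-th pair have length $a_j$ and heights differing by $Y$. Writing the expectation as a product of operators, we get for any matrix entries
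\begin{equation}\label{slab}
\Bigl|\Bigl\langle\prod_{i=0}^kf_i\prod_{j=1}^k(\Gamma_j)_{\cdot\cdot}\,\overline{(\Gamma'_j)_{\cdot\cdot}}\Bigr\rangle\Bigr|
\le\lambda_Y^{a_1+\dots+a_k}\prod_{i=0}^k\sup|f_i|\,.
\end{equation}
The lines may be written in axial variables, or the $f_i$ may overlap them by a bounded number of links. In either case we move the surplus into the $f_i$ and lose a constant factor.

\subsection{Moving an observable downward}

Our main tool trades an observable for one that lies lower. It is a quantitative lattice analog of the Reeh--Schlieder theorem \cite{rs}, and it rests on the positivity of the character coefficients used in \cite{lus}. We need its cost to be only exponential in the size of the observable.

Call a function $\prod_eP_e(\hat U_e)$ elementary if each $P_e$ is a polynomial of degree at most $d_e$ in the entries of $\hat U_e$ and their conjugates, with $\sup|P_e|\le1$. Its weight is $\sum_ed_e\ln(1+d_e)$.

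Call a function tame, with parameter $M\ge1$ and constant $C$, if two conditions hold. It involves at most $CM$ links. It is a combination of elementary functions of weight at most $CM$, with coefficients whose moduli add up to at most $e^{CM}$. In each of the following facts $M$ is kept and only $C$ changes.

(i) The product of two tame functions is tame, since $(d+d')\ln(1+d+d')\le4d\ln(1+d)$ for $d\ge d'$. So is the Haar integral of a tame function over some of its links.

(ii) For any $A>0$, a product of at most $CM$ factors $w_p^{\pm1}$ is tame up to a uniform error $e^{-AM}$. To see this, expand each factor in powers $j_p$ of its exponent, and then in monomials. A link belongs to six plaquettes and a plaquette has four links, so a monomial has weight at most $72\sum_pj_p\ln(1+j_p)$. Therefore
\begin{equation}
\sum|\text{coefficient}|\,e^{\text{weight}/144}\le\prod_p\sum_{j\ge0}\frac{(\beta N^3)^j(1+j)^{j/2}}{j!}\le e^{C'M}\,.
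\end{equation}
We may thus discard all monomials of weight above $144(C'+A)M$.

(iii) Let $K$ be convolution with $\exp(\beta_p\operatorname{Re}\tr U/N)$ on one link. Applying $K^{-1}$ on any set of the links preserves tameness. Indeed, take an irreducible representation contained in a product of $j$ fundamental or antifundamental ones. Its dimension is at most $N^j$, so the expansion of the exponential shows that $K$ multiplies its matrix elements by at least $(\beta_p/2N^2)^j/j!$.

The polynomials of degree at most $d$ form a translation-invariant space of dimension $D\le(2N^2+1)^d$. On it the sup norm is at most $\sqrt D$ times the $L^2$ norm. Hence $\sup|K^{-1}P_e|\le C^{d_e}d_e!\le(1+d_e)^{C'd_e}$, which proves the claim.

Fix a height $h$. The shadow of $f$ consists of the horizontal links $e$, at heights $j\ge h$, for which $f$ involves a link at some height $j'>j$ within horizontal distance $j'-j$ of $e$.

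\medskip\noindent
{\bf Lemma 1.} {\it Let $f$ be tame and involve only heights $\le h+n$. For every $A>0$,
\begin{equation}\label{dec}
f=f'+f''+f^0\,.
\end{equation}
Here $f'$ is tame and involves only heights $\le h$, and $\sup|f''|\le e^{-AM}$. The function $f^0$ is a finite sum of terms, each annihilated by $E_B$ for some $B$ in the shadow of $f$. Besides the links of $f$, these functions involve only links sharing a plaquette with the shadow. The constant of $f'$ depends on that of $f$ and on $A$ and $n$, but not on $M$.}

\medskip\noindent
{\it Proof.} It suffices to remove the top layer, at height $j>h$, and to repeat this $n$ times. Let $B_1$ be the set of links of $f$ in that layer, and let $B$ be the set of links directly below them.

The product of the weights entering $E_B$ is $w=w_1w_2$. The factor $w_1$ comes from the plaquettes joining $B$ to $B_1$, and it is the kernel of $\prod K$. The factor $w_2$ involves only the heights $j-1$ and $j-2$.

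By (i) and (ii), the function $g=\int d\hat U_B\,fw$ differs from a tame function $\tilde g$ by at most $e^{-A'M}$, for any chosen $A'$. Apply $K^{-1}$ to $\tilde g$ on each link of $B_1$, and rename these links as the corresponding links of $B$. By (iii) this gives a tame function $G$. It does not involve height $j$, and $\int d\hat U_B\,Gw_1=\tilde g$. Thus
\begin{equation}
E_B\Bigl(f-\frac G{w_2}\Bigr)=\frac{g-\tilde g}{\int d\hat U_B\,w}\,.
\end{equation}
The denominator is at least $e^{-6\beta|B|}$, so the right-hand side is as small as required if $A'$ is large.

Hence $f-G/w_2$ is a small term plus a term annihilated by $E_B$. By (i) and (ii), $G/w_2$ is tame up to another small term. Each step lowers the top layer by one unit and widens it by at most one, so all the sets $B$ lie in the shadow. $\square$

\medskip
Note that $\langle f^0g\rangle=0$ whenever $g$ does not involve the shadow. Also, a fixed polynomial is tame for every $M$, so for it $f''$ can be made arbitrarily small.

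A first consequence lets us handle coexisting phases.\footnote{The use of reflection positivity to study the decomposition into pure phases goes back to \cite{fro}.} Let $\I$ be the $\sigma$-field of events invariant under gauge transformations and under $\tau$. For a local gauge-invariant $f$, put $\phi_f=\langle f|\I\rangle$. This is the $L^2$ limit of the averages of $f$ over shifts in $x$. In a pure phase it is just $\langle f\rangle$.

\medskip\noindent
{\bf Lemma 2.} {\it Functions measurable with respect to $\I$ are invariant under reflections and shifts in $y$ and $z$. Conditioning on $\I$ preserves (b) and reflection positivity in $y$. For a rectangular loop parallel to the $xy$-plane, $\phi$ is real and does not depend on the position of the loop.}

\medskip\noindent
{\it Proof.} Apply \eqref{dec} to a gauge-invariant polynomial $f$. The averages of $f^0$ tend to zero, because a distant translate of $f^0$ is orthogonal to any given local function. For the same reason, we may replace $f'$ by its gauge average. So $\phi_f$ is an $L^2$ limit of gauge-invariant functions living in any prescribed half-space $y\le h$. The $\phi_f$ are dense among the $\I$-measurable functions, so all of these have the same property. In particular they do not depend on any finite set of links, and (b) is preserved.

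Let $\theta$ be a reflection in $y$. For an $\I$-measurable $\phi$, the function $g=\phi-\theta\phi$ is odd and lives on one side of the plane. Then (c) gives $-\langle|g|^2\rangle\ge0$, so $g=0$. Two reflections make a shift, and the argument for $z$ is the same.

A bounded nonnegative $\I$-measurable function can now be written as $\phi\,\theta\phi$, with $\phi$ real and on one side of the plane. Thus conditioning preserves positivity.

Reflecting a loop in its own midline $y=\text{const}$ conjugates it, so its $\phi$ is real. It remains to shift the loop from $t=0$ to $t=1$. One step of the proof of Lemma 1, made in the $t$-direction, moves it from the layer $t=0$ to the layers $t=1,2$. Since $N_t\ge3$, these lie on one side of the reflection $t\to1-t$. The argument with $g$ then applies again. $\square$

\subsection{The pseudo-potential}

We first show that the straight loop always finds the bottom of the spectrum. The argument is in the spirit of Lieb's use of reflection positivity for ground states \cite{lieb}.

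\medskip\noindent
{\bf Theorem 1.} {\it For every $Y\ge1$, $\lambda_Y=e^{-V(Y)}$. Consequently every operator $F$ obeys}
\begin{equation}\label{upper}
W_F(R,Y)\le W_F(R,0)\,e^{-V(R)Y}\le W_F(R,0)\,e^{-\sigma_sRY}\,.
\end{equation}

\medskip\noindent
{\it Proof.} The straight line as a trial state gives $\lambda_Y\ge e^{-V(Y)}$. For the converse, put $v$ at height $0$ and $w$ at height $Y$, and set $h=\lfloor Y/2\rfloor$.

Let $X$ be a matrix polynomial living in $x\ge0$, at heights at most $H$, where $H\ge0$. Such polynomials are dense. The vector $\T_{vw}X$ depends only on the gauge-covariant part of $X$, so we may take $X$ covariant.

Denote by $\Gamma_v[r,s]$ the $x$-line through $v$ between $x=r$ and $x=s$, in axial variables. Let $L$ be the $y$-line from height $0$ to $w$. For $s_1=Y+2$ and $s_2=s_1+H+2$,
\begin{equation}
\T_{vw}^{s_2}X=f\,\Gamma_w[0,s_1]^\dagger L\,,\qquad
f=\Gamma_v[0,s_2]\,(\tau^{s_2}\hat X)\,\Gamma_w[s_1,s_2]^\dagger\,,
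\end{equation}
where $\hat X$ is $X$ evaluated on axial variables.

The shadow of $f$ lies in $x\ge2$ and avoids $\Gamma_w[0,s_1]$. So when Lemma 1 is applied to the entries of $f$, the term $f^0$ gives the zero vector. Therefore $\T_{vw}^{s_2}X$ is a limit of vectors $X'=f'\,\Gamma_w[0,s_1]^\dagger L$, with $f'$ at heights $\le h$.

For such a vector,
\begin{equation}
(X',\T_{vw}^rX')=\frac1N\bigl\langle\tr Z\,\Gamma_w[-s_1,r+s_1]^\dagger\bigr\rangle\,,\qquad
Z=(\theta_xf')^\dagger\,\Gamma_v[0,r]\,\tau^rf'\,,
\end{equation}
where $\theta_x$ reflects in $x=0$. The function $Z$ lies at heights $\le h$. By \eqref{slab}, $\|Z\|^2\le C\lambda_Y^r$, with $C$ independent of $r$. The upper line has squared norm $W(r+2s_1,Y)\le e^{-V(Y)r}$. So \eqref{cs} yields
\begin{equation}
(X',\T_{vw}^rX')\le C\bigl(\lambda_Ye^{-V(Y)}\bigr)^{r/2}\,.
\end{equation}

Thus $X'$ belongs to the spectral subspace on which $\T_{vw}\le(\lambda_Ye^{-V(Y)})^{1/2}$. This subspace is closed, so it contains $\T_{vw}^{s_2}X$ and hence $X$. It is therefore the whole space. Taking the supremum over $v,w$, we get $\lambda_Y\le e^{-V(Y)}$. Exchanging $x$ and $y$ gives \eqref{upper}. $\square$

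\subsection{Hybrids at long distances}

For an integer $\ell\ge1$, let $\F_\ell$ be the class of operators
\begin{equation}\label{class}
F=\sum_{\alpha=1}^{\ell}c_\alpha U(\gamma_\alpha)\,,\qquad
\sum_\alpha|c_\alpha|\le1\,,\qquad
\int dU\,\frac1N\tr FF^\dagger\ge\frac1{\ell^2}\,.
\end{equation}
Each $\gamma_\alpha$ is a path in the slice, of length at most $R+\ell$, from the quark to the antiquark. The integral is over Haar measure, and the last two conditions only fix the normalization. The paths and coefficients may vary freely with $R$.

Lengthening the straight parts of an operator does not change the Haar integral. So $\F_\ell$, with $\ell$ large enough, contains any given field insertion at any position, such as those of \cite{ww}. It also contains the operators of \cite{cap} with unsmeared links and fixed transverse size.

\medskip\noindent
{\bf Theorem 2.} {\it Both limits in \eqref{main} hold, uniformly over $F\in\F_\ell$. In the first one $R$ and $Y$ may tend to infinity in any manner.}

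\medskip
Theorem 1 gives one inequality. The other will follow from a bound at fixed $Y$: for any $Y\ge2$ and $\gamma>0$, and all sufficiently large $R$,
\begin{equation}\label{lower}
W_F(R,Y)\ge e^{-(V(Y)+\gamma)R}\qquad\text{for all }F\in\F_\ell\,.
\end{equation}
Indeed, $W_F(R,0)\le1$, so \eqref{spec} and H\"older's inequality give $W_F(R,Y')\ge W_F(R,Y)^{Y'/Y}$ for $Y'\ge Y$. By \eqref{sigma}, $(V(Y)+\gamma)/Y$ can be made as close to $\sigma_s$ as we like. This proves Theorem 2, given \eqref{lower}.

To prove \eqref{lower}, we cut the generalized loop into ordinary rectangles and then shrink them to a fixed size. Suppose that \eqref{lower} fails along a sequence of operators with $R\to\infty$. Write $\lambda=\lambda_Y$, so that along this sequence
\begin{equation}\label{hyp}
W_F(R,Y)<\lambda^Re^{-\gamma R}\,.
\end{equation}

\subsubsection{Cutting the loop}

Fix a large even integer $q$, and put $b=\lfloor R/q\rfloor$ and $u=\lfloor b/q\rfloor$. Divide $0\le x\le qb$ into $q$ cells of length $b$. The paths have at most $\ell^2$ steps that are not forward steps in $x$, and each such step touches at most two cells. So we can choose $k=q-2\ell^2$ cells touched by none of them. Each path crosses each chosen cell once, in a straight line.

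Group the paths by their transverse positions $\xi=(\xi_1,\dots,\xi_k)$ in these cells, so that $F=\sum_\xi F_\xi$. There are at most $\ell$ groups. Select one whose Haar norm is at least $\ell^{-2}$. It has the form
\begin{equation}
F_\xi=\sum_{\alpha\in\xi}c_\alpha\,D_0^\alpha H_1D_1^\alpha\cdots H_kD_k^\alpha\,,
\end{equation}
where $H_j$ is the line across the $j$-th chosen cell.

Split $H_j=H_j^-\Gamma_jH_j^+$. The middle piece $\Gamma_j$ has length $a$ and starts at a distance $x_j$ from the left end of the cell. For now we take
\begin{equation}\label{range}
u\le x_j<2u\,,\qquad b-4u\le a\le b-3u\,.
\end{equation}
Then the margins $H_j^\pm$ have length at least $u$, and $R-ka\le(2\ell^2+5)R/q$ for large $R$.

Let $Z$ be $F_\xi(Y)$ with each $\Gamma_j$ replaced by its copy $\Gamma_j'$ at height $0$. We will estimate
\begin{equation}
\mathcal A=\frac1N\langle\tr F(Y)Z^\dagger\rangle
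\end{equation}
in two ways. Below, $C$ may depend on $\ell$, $Y$ and $q$, but not on $R$, $F$, $a$ or the $x_j$.

First, each entry of $Z^\dagger$ is a bounded sum of products of entries of the $\Gamma_j'^\dagger$ and of functions $f_0,\dots,f_k$. Here $f_i$ is a conjugated entry of the part of a path in the $i$-th gap left by the middle pieces. If this gap has length $M_i$, then $M_i\ge u$ and $\sum M_i=R-ka$. The function $f_i$ is bounded by $1$. It is tame with parameter $M_i$ and a constant depending only on $\ell$.

Apply Lemma 1 to each $f_i$, with $h=\lfloor Y/2\rfloor\ge1$ and $A=1$. It gives $\sup|f_i''|\le e^{-u}$ and $\sup|f_i'|\le e^{C_1M_i}$. The constant $C_1$ does not depend on $q$.

By \eqref{slab}, replacing each $f_i$ by $f_i-f_i''$ changes $\mathcal A$ by at most $Ce^{-u}\lambda^{ka}$. The shadows lie strictly between the heights $0$ and $Y$, and different gaps are far apart. So the terms $f_i^0$ drop out. We are left with a function $Z'$, built from the $f_i'$ and the $\Gamma_j'$, that lies at heights $\le h$. By \eqref{slab} again, $\|Z'\|\le Ce^{C_1(R-ka)}\lambda^{ka/2}$.

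Combining this with \eqref{cs} and \eqref{hyp}, we find
\begin{equation}\label{first}
\lambda^{-ka}|\mathcal A|\le C\bigl(e^{-\gamma R/2+C_1(R-ka)}+e^{-u}\bigr)\le C\bigl(e^{-\gamma R/4}+e^{-u}\bigr)\,.
\end{equation}
In the last step we have fixed $q\geq 2\ell^2+6$ so large that $C_1(2\ell^2+5)/q\le\gamma/4$.

Second, return to $\mathcal A$ and integrate over the links of the margins of $Z$.\footnote{This is the mechanism behind the perimeter bound of \cite{sy}.} No two of them share a plaquette, so they are conditionally independent. By (b), each has a distribution equal to $\delta$ times Haar measure plus a positive remainder. Therefore the conditional expectations of a margin $H$ satisfy
\begin{equation}\label{margin}
\|E(H)\|\le(1-\delta)^u\,,\qquad \|E(H\otimes\bar H)-\Pi\|\le(1-\delta)^u\,.
\end{equation}
Here the norms are matrix norms, and $\Pi=\int dH\,H\otimes\bar H$ projects on the singlet. These expectations involve only the slab of the margin.

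In a term $F_{\xi'}$ with $\xi'\ne\xi$, some margin occurs only once, and the first bound applies. In the term $F_\xi$, every margin occurs as $H\otimes\bar H$, and we replace it by $\Pi$. By \eqref{slab}, the errors are at most $C(1-\delta)^u\lambda^{ka}$. Repeated use of $\int dH\,HXH^\dagger=(\tr X)/N$ then gives
\begin{equation}\label{second}
\mathcal A=\Bigl\langle S\prod_{j=1}^k\mathcal W_j\Bigr\rangle+O\bigl((1-\delta)^u\lambda^{ka}\bigr)\,.
\end{equation}
Here $\mathcal W_j=(\tr\Gamma_j\Gamma_j'^\dagger)/N$ is an ordinary $a\times Y$ loop, and
\begin{equation}\label{S}
S=\sum_{\alpha,\alpha'\in\xi}c_\alpha\bar c_{\alpha'}\prod_{j=0}^k\frac1N\tr D_j^\alpha D_j^{\alpha'\dagger}
=\int\prod_jdH_j\,\frac1N\tr F_\xi F_\xi^\dagger\,.
\end{equation}
The defects now enter only through $S$. It satisfies $0\le S\le1$ and does not depend on $a$ or the $x_j$.

Let $\overline{\mathcal W}_j$ be the average of $\mathcal W_j$ over $u\le x_j<2u$, and define
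\begin{equation}
\Phi(a)=\lambda^{-ka}\Bigl\langle S\prod_{j=1}^k\overline{\mathcal W}_j\Bigr\rangle\,.
\end{equation}
Equations \eqref{first} and \eqref{second} show that, for some $\mu>0$ and all large $R$ in the sequence,
\begin{equation}\label{small}
|\Phi(a)|\le e^{-\mu b}\qquad\text{for all integers }b-4u\le a\le b-3u\,.
\end{equation}

\subsubsection{Shrinking the rectangles}

In the transfer matrix form of $\Phi$, the $j$-th cell contributes the operator
\begin{equation}
\T_0^{x_j}\;\iota^\dagger\,(\T_{vw}/\lambda)^a\,\iota\;\T_0^{\,b-x_j-a}\,.
\end{equation}
Here $v,w$ are the sites at transverse position $\xi_j$ and heights $Y$ and $0$. The isometry $\iota$ is multiplication by the $y$-line joining them. The operators $\T_0$ and $\T_{vw}/\lambda$ are positive contractions. Together with the first form of $S$ in \eqref{S}, this shows that $\Phi$ extends analytically to the strip $0<\operatorname{Re}a<b-2u$, with $|\Phi|\le1$.

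The next lemma, a standard kind of estimate in function theory, carries \eqref{small} to small $a$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\Phi$ be analytic in $0<\operatorname{Re}\zeta<b$, with $|\Phi|\le1$. Suppose that $|\Phi|\le e^{-\mu b}$ at all integers in a subinterval of $[\epsilon b,(1-\epsilon)b]$ of length at least $\epsilon b$. There is a $c>0$, depending only on $\epsilon$ and $\mu$, such that $|\Phi(a)|\le e^{-ca}$ for $0<a\le\epsilon b/2$ and all large $b$.}

\medskip\noindent
{\it Proof.} Let $a_0$ be the midpoint of the subinterval. Put $\eta=\min(\epsilon,\mu)/8$ and $n=\lfloor\eta b\rfloor$. Interpolate $\Phi$ at the $n$ integers nearest to $a_0$.

In the disc $|\zeta-a_0|\le n$, Lagrange's formula bounds the interpolating polynomial by
\[
e^{-\mu b}\,\frac{(4n)^{n-1}}{(n-1)!}\le e^{-\mu b+4n}\le e^{-\mu b/2}\,.
\]
Hermite's formula on the circle $|\zeta-a_0|=\epsilon b$ bounds the remainder by $2(2/7)^n$. Thus, for large $b$, $\ln|\Phi|\le-\eta b/2$ in the disc of radius $\eta b/2$.

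The Green function of the strip is
\[
G(\zeta)=\ln\left|\frac{\sin\bigl(\pi(\zeta+a_0)/2b\bigr)}{\sin\bigl(\pi(\zeta-a_0)/2b\bigr)}\right|\,.
\]
On the boundary of that disc it is at most a constant $C(\eta)$. Since $\ln|\Phi|$ is subharmonic and nonpositive, $\ln|\Phi|\le-\eta b\,G/2C(\eta)$ outside the disc. Finally, $G(a)\ge(\pi a/b)\cot(\pi a_0/2b)$ for $0<a<a_0$, and $a_0\le(1-\epsilon)b$. $\square$

\medskip
Apply the lemma with $b-2u$ in place of $b$ and $\epsilon=1/2q$. We get a constant $c>0$ such that, for every fixed integer $a\ge1$,
\begin{equation}\label{decay}
\limsup_{R\to\infty}|\Phi(a)|\le e^{-ca}\,.
\end{equation}

On the other hand, $\Phi(a)$ can be bounded below at fixed $a$. The function $S$ depends on the links only through the holonomies of a bounded number of disjoint segments. To see this, cut all paths at $x=0$ and $x=R$, at the ends of the cells, and at every value of $x$ where some path changes direction.

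Let $B$ contain one link from each segment entering $S$. Haar integration over $B$ turns $S$ into the squared Haar norm of $F_\xi$. So (b) gives
\begin{equation}
E_BS\ge\delta^{|B|}\ell^{-4}\ge c_0>0\,,
\end{equation}
with $c_0$ independent of $R$. The loops $\mathcal W_j$ do not involve $B$, so we may replace $S$ by $E_BS$ in $\Phi$.

As $R\to\infty$, so does $u$. By Lemma 2, all the $\overline{\mathcal W}_j$ then tend in $L^2$ to one real function $\phi$, whose mean is $W(a,Y)$. Since $k$ is even, Jensen's inequality gives
\begin{equation}
\liminf_{R\to\infty}|\Phi(a)|\ge c_0\,\lambda^{-ka}\langle\phi^k\rangle\ge c_0\bigl(\lambda^{-a}W(a,Y)\bigr)^k\,.
\end{equation}
By Theorem 1, $W(a,Y)^{1/a}\to\lambda$ as $a\to\infty$. So the right-hand side decays more slowly than any exponential, which contradicts \eqref{decay}. This proves \eqref{lower} and Theorem 2. $\square$

\subsection{The gap}

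At finite temperature there is no rotational symmetry about the string. What remains are the reflections of $z$ and $t$, and the reflection $x\to R-x$ combined with charge conjugation. A channel is a choice of the three parities, $\Lambda=(\epsilon_z,\epsilon_t,\epsilon_x)$. The $\Sigma_u^-$ state, created by inserting the $zt$-component of the field strength, has $\epsilon_z=\epsilon_t=-1$.

Let $V_\Lambda(R)$ be the infimum of $V_F(R)$ over all nonzero operators in the channel. In this subsection all operators are taken invariant under the center symmetry.

Let $O$ be a real, nonconstant, gauge-invariant polynomial in the links of a slice, with parity $\pm$ under $t\to-t$. Its connected correlator is
\begin{equation}
C_O(Y)=\langle O(0)O(Y)|\I\rangle-\phi_O^2\,.
\end{equation}
By Lemma 2 it has a representation like \eqref{spec}. Let $m_O$ be its exponential decay rate. If phases coexist, we take the essential supremum over them. The lowest screening masses are $m_\pm=\inf_Om_O$. In particular, $m_-$ is the Debye mass $m_D$ as defined by Arnold and Yaffe \cite{ay}.

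\medskip\noindent
{\bf Theorem 3.} {\it The masses $m_\pm$ are finite. For every channel and every $R\ge1$,}
\begin{equation}\label{gap}
0\le V_\Lambda(R)-V(R)\le m_{\epsilon_t}\,.
\end{equation}

\medskip
The upper bound expresses the threshold for glueball emission, familiar at zero temperature \cite{sw}.

\medskip\noindent
{\it Proof.} The lower bound is Theorem 1. For the upper bound, take $O$ with parity $\epsilon_t$. Shift it by $z$ in the $z$-direction and add $\epsilon_z$ times its mirror image. Call the sum $O_1$. Shift $O_1$ by $x$ in the $x$-direction and add $\epsilon_x$ times its image under the third symmetry. Call this sum $O_2$.

The straight line multiplied by $O_2$ is an operator $F$ in the channel $\Lambda$. By \eqref{spec},
\[
W_F(R,Y)\le16\sup|O|^2\,e^{-V_\Lambda Y}\,.
\]

Send $x\to\infty$ at fixed $R$ and $Y$. The powers of $\T_0$ converge strongly, so distant factors are replaced by their $\phi$'s. Let $\tilde O_1$ be the image of $O_1$, and let $\phi_Y\ge0$ be the $\phi$ of the straight $R\times Y$ loop. Then
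\begin{equation}
W_F(R,Y)\to\Bigl\langle\phi_Y\bigl[C_{O_1}(Y)+C_{\tilde O_1}(Y)+(\phi_{O_1}+\epsilon_x\phi_{\tilde O_1})^2\bigr]\Bigr\rangle\ge\langle\phi_Y\,C_{O_1}(Y)\rangle\,.
\end{equation}

Next, average over $z$ in a growing interval. By Lemma 2 and the symmetry between $x$ and $z$, shifts in $z$ have the same invariant $\sigma$-field $\I$. The ergodic theorem therefore removes the cross terms in $C_{O_1}$. The two diagonal terms are nonnegative, and so
\begin{equation}
\langle\phi_Y\,C_O(Y)\rangle\le16\sup|O|^2\,e^{-V_\Lambda Y}\,.
\end{equation}

By Lemma 2, $\phi_Y$ is almost surely the moment sequence of a probability measure on $[0,1]$. For any $\epsilon>0$, its decay rate is below $V(R)+\epsilon$ with positive probability. Otherwise $W(R,Y)=\langle\phi_Y\rangle$ would decay faster than $e^{-V(R)Y}$. Fatou's lemma now gives $V_\Lambda\le V+m_O+2\epsilon$, and \eqref{gap} follows.

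Finally, we show that $m_O$ is finite. By (b), $C_O(0)\ge c_1>0$ almost surely. Put $O$ at height $1$ and apply Lemma 1 to it with $h=0$. The conditional form of \eqref{cs} gives
\begin{equation}
c_1\le\langle(O-\phi_O)\,O|\I\rangle\le\sup|f'|\;C_O(1)^{1/2}+2\sup|O|\,\sup|f''|\,.
\end{equation}
With $f''$ small enough, this bounds $C_O(1)$ below by a positive constant. Since $C_O$ is log-convex, its decay rate is at most $\ln\bigl(C_O(0)/C_O(1)\bigr)$, which is bounded. Operators of both parities exist: take the sum or the difference of the real parts of $xz$-plaquettes at $t=\pm1$. $\square$

\section{Implications for a pure $SU(3)$ gauge theory}

Theorems 1--3 hold on both sides of the deconfinement transition and at the transition itself. Wherever the ordinary spatial loop obeys the area law, so does every generalized loop of the class \eqref{class}, with the same coefficient. For $N_t=\infty$ one may regard $y$ as time, so the same statements hold for the usual hybrid potentials.

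The bound \eqref{gap} contains neither the quark self-energy nor the lattice spacing, and it passes to any continuum limit of the quantities in it. For the channel containing $\Sigma_u^-$ it reads
\begin{equation}\label{debye}
\Delta_s\le m_D\,.
\end{equation}

We can use it to test the two models of \cite{and}. For $T\ge T_c$, the gaps obtained there can be rewritten as
\begin{equation}
\frac{\Delta_s}{T}=2\pi\mathfrak g\kappa\times
\begin{cases}
\exp\bigl(T_c^2/2T^2\bigr)&\text{in Model A}\,,\\
\exp\bigl(-2T_c^2/T^2\bigr)&\text{in Model B}\,.
\end{cases}
\end{equation}
The zero-temperature fits give $\mathfrak g=0.176$, with $\kappa=2.3$ in Model A and $\kappa=2000$ in Model B.

Any screening mass in a channel odd under $t\to-t$ is an upper estimate for $m_D$. One such mass, in the $A_1^{-+}$ channel, was measured by Datta and Gupta at $N_t=4$ \cite{dg}. The comparison is as follows.
\begin{center}
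\begin{tabular}{c|ccc}
$T/T_c$ & \ $m(A_1^{-+})/T$ \cite{dg}\ \ & \ $\Delta_s/T$, Model A\ \ & \ $\Delta_s/T$, Model B\\ \hline
$1.5$ & $6.3(1)$ & $3.2$ & $9.1\times10^2$\\
$2$ & $6.3(2)$ & $2.9$ & $1.3\times10^3$
\end{tabular}
\end{center}

Model A respects \eqref{debye}. Model B exceeds it by more than two orders of magnitude, far beyond any plausible discretization error. It would need $\kappa\lesssim9$ to comply.

Model B fits the zero-temperature data better, and for that reason it was also favored at finite temperature in \cite{and}. With its fitted parameters, however, it cannot describe the lowest level of this channel above $T_c$. A classical string does not emit glueballs, so the model might still be read as describing a highly excited resonance.

\section{Concluding Comments}

(i) We have proved that the tensions are equal, not that they are positive. Positivity of $\sigma_s$ at all couplings is the confinement problem for the ordinary loop, and we add nothing to it. Nor do we compute the temperature dependence of $\sigma_s$, for which one still needs simulations or a model.

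(ii) Theorem 2 is a statement at fixed lattice spacing. For an individual operator it gives $V_F-V=o(R)$, while the bound uniform in $R$ is proved for the lowest level of a channel. We do not know whether every operator in $\F_\ell$ has a bounded gap. Operators smeared along their whole length are covered by Theorem 1, but not by Theorem 2.

(iii) Theorem 3 does not say that the gap stays positive as $R\to\infty$. If the string has massless transverse modes in both directions, effective string theory predicts gaps of order $1/R$ \cite{lw}. At high temperature the $t$-direction is expected to lose its massless mode. A lattice measurement of the $\Sigma_u^-$ pseudo-potential across $T_c$ would show whether a gap then opens, and how close it comes to $m_D$.

\end{document}
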